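\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\nb}{\triangledown}

\begin{document}

\title{On the categories where the powerspace constructions commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

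\begin{abstract}
De Brecht and Kawai proved four homeomorphisms relating the lower powerspace, the upper powerspace and the open set lattice of a quasi-Polish space. We determine their range of validity among spaces with a countable $k$-network, which include all qcb-spaces. We first show that if the powerspaces commute on $X\sqcup X$, then either $X$ or its open set lattice is countably based. The second alternative leads to a category of \emph{co-quasi-Polish} spaces. It is closed under both powerspaces, satisfies all four homeomorphisms, and is exchanged with the quasi-Polish spaces by the open set functor. Assuming projective determinacy, we then show that these are the only two maximal categories of definable sober spaces that are closed under finite sums and satisfy the homeomorphisms. The same dichotomy holds when the square of a qcb-space is sequential.
\end{abstract}

\maketitle

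\section{Introduction}

A topological space $X$ has a \emph{lower powerspace} $\bA(X)$ of closed sets, an \emph{upper powerspace} $\bK(X)$ of compact saturated sets, and a lattice $\bO(X)$ of open sets, which carries the Scott topology. M.~de Brecht and T.~Kawai~\cite{dBK} proved that when $X$ is quasi-Polish there are canonical homeomorphisms
\begin{align*}
\text{(I)}\quad&\bA(\bK(X))\cong\bK(\bA(X)), &\text{(II)}\quad&\bK(\bA(X))\cong\bO(\bO(X)),\\
\text{(III)}\quad&\bA(\bO(X))\cong\bO(\bK(X)), &\text{(IV)}\quad&\bK(\bO(X))\cong\bO(\bA(X)).
\end{align*}
We say that an arbitrary space \emph{satisfies} one of these identities if the canonical map, recalled in Section~\ref{sec:prelim}, is a well-defined homeomorphism.

The analogues of (I) and (II) hold for all locales~\cite{JV,VT}. For spaces, (I) is equivalent to \emph{consonance}, and it fails for the rationals. De Brecht and Kawai raised the problem of extending their theory to a larger category, with the consonant spaces as a candidate; see~\cite{CKL,HZ} for work in this direction. One obstacle is that a sum of two consonant spaces need not be consonant~\cite{NS}. Sums are hard to do without, because they describe products of powerspaces: $\bA(X\sqcup Y)\cong\bA(X)\times\bA(Y)$, and similarly for $\bK$.

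In this paper we ask which categories closed under finite sums satisfy the identities. The usual setting for computable analysis and topological domain theory is the category of \emph{qcb-spaces}, the $T_0$ quotients of countably based spaces~\cite{ELS,Sch}. We work in the larger class of spaces with a countable $k$-network. We call such a space \emph{definable} if its open sets are coded by a projective set of reals (Definition~\ref{def:definable}). We call a space \emph{co-quasi-Polish} if it is sober and consonant and its open set lattice is quasi-Polish and co-consonant. The last condition is automatic for qcb-spaces. We write PD for projective determinacy.

\begin{mainthm}[PD]
The following are equivalent for a definable sober space $X$:
\begin{enumerate}
\item $X\sqcup X$ satisfies \textup{(I)} and \textup{(II)},
\item every space built from $X$ using $\sqcup$, $\times$, $\bA$ and $\bK$ satisfies \textup{(I)--(IV)},
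\item $X$ is quasi-Polish or co-quasi-Polish.
\end{enumerate}
Among the classes of definable sober spaces that are closed under binary sums and satisfy \textup{(I)} and \textup{(II)}, exactly two are maximal: the quasi-Polish spaces and the co-quasi-Polish spaces.
\end{mainthm}

So the quasi-Polish category cannot be enlarged by a single definable sober space, but it has a mirror image, and there is no third possibility. The functor $\bO$ maps each of the two categories into the other, and they intersect in the countably based locally compact sober spaces. For qcb-spaces we also find the exact range of the individual identities (I), (II) and (III) (see Table~\ref{tab}).

Section~\ref{sec:sums} proves the underlying dichotomy, which needs no definability or sobriety. If $X$ and $Y$ have countable $k$-networks and $X\sqcup Y$ is consonant, then $X$ or $\bO(Y)$ is countably based. The proof adapts the classical technique of playing a sequential fan against a metric fan (compare~\cite{Tan,NS}) to a setting with no separation axioms and no sequentiality.

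Section~\ref{sec:coqp} develops the co-quasi-Polish spaces. The Hausdorff qcb-spaces among them are the \emph{coPolish} spaces studied by de Brecht, A.~Pauly and M.~Schr\"oder (see~\cite{dBPS} and Section~4.10 of~\cite{Sch}). The class also contains $\bO(Y)$ for every quasi-Polish $Y$. Several arguments there are modelled on Sections~7--9 of~\cite{dBK}.

Section~\ref{sec:cb} treats countably based spaces. A.~Bouziad~\cite{Bou} proved that consonant co-analytic separable metrizable spaces are Polish. In the non-Hausdorff case, de Brecht found a second sober obstruction $S_0$ to being quasi-Polish~\cite{dB18}. He showed that its localic square is not spatial, and used this to show that it is not consonant (see~\cite{dB19,GL}). We borrow the idea of testing consonance on a pointless closed part of the square, and combine it with a Baire category argument that applies to all sober projective spaces at once.

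The classification is assembled in Section~\ref{sec:class}. Determinacy enters only through Section~\ref{sec:cb}. It is not needed if the countably based space that arises, $X$ or $\bO(X)$, is Borel, but the Main Theorem is false in the constructible universe (Example~\ref{ex:L}). Finally, Section~\ref{sec:prod} proves the same dichotomy for sequential products. It is a version for arbitrary qcb-spaces of a theorem of Y.~Tanaka~\cite{Tan} on regular spaces.

\begin{table}[ht]
\begin{tabular}{ll}
\toprule
$X\sqcup X$ satisfies & if and only if\\
\midrule
(I), equivalently (III) & $X$ is quasi-Polish or has a countable $k$-network of compact sets\\
(II) & $X$ is countably based or $\bO(X)$ is quasi-Polish\\
(I)--(IV) & $X$ is quasi-Polish or co-quasi-Polish\\
\bottomrule
\end{tabular}
\medskip
\caption{The identities for a definable sober qcb-space $X$, assuming PD (Theorems~\ref{thm:main} and~\ref{thm:ranges}).}\label{tab}
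\end{table}

\section{Preliminaries}\label{sec:prelim}

All spaces are $T_0$, and products have the product topology. The symbols $\up$ and $\dn$ refer to the specialization order, and \emph{saturated} means upward closed. Both powerspaces contain the empty set. The topology of $\bA(X)$ is generated by the sets $\Diamond U=\{A\mid A\cap U\ne\emptyset\}$, and that of $\bK(X)$ by the sets $\Box U=\{K\mid K\subseteq U\}$, for open $U$. For any $S\subseteq X$ put
\[\nb S=\{U\in\bO(X)\mid S\subseteq U\}.\]
A space is \emph{consonant} if the sets $\nb K$ with $K$ compact form a basis of $\bO(X)$. It is \emph{co-consonant} if the sets $\nb F$ with $F$ finite do. A compact set $K$ is \emph{strongly compact} if for every open $U\supseteq K$ there is a finite $F$ with $K\subseteq\up F\subseteq U$. The maps in (I)--(IV) are
\begin{align*}
\sigma(\mathcal A)&=\{A\mid(\forall K\in\mathcal A)\,A\cap K\neq\emptyset\},&\phi(\cK)&=\{U\mid\cK\subseteq\Diamond U\},\\
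\alpha(\fA)&=\textstyle\bigcup_{U\in\fA}\Box U,&\gamma(\fK)&=\textstyle\bigcap_{U\in\fK}\Diamond U.
\end{align*}

We use the following known facts.
\begin{enumerate}
\item[(F1)] $X$ satisfies (I) if and only if it is consonant~\cite[6.13, 6.14]{dBK}. The map $\phi$ is always a bijection, and it carries the subbasic set $\Box\Diamond U$ to $\nb\{U\}$~\cite[6.1, 6.10]{dBK}. Hence $X$ satisfies (II) if and only if $\bO(X)$ is co-consonant. This holds for all countably based $X$~\cite[6.11]{dBK}.
\item[(F2)] A space is co-consonant if and only if it is consonant and its compact sets are strongly compact~\cite[7.4]{dBK}. Consonance and co-consonance pass to retracts~\cite{HZ}.
\item[(F3)] Let $Y$ be quasi-Polish. By~\cite{dBK}, $Y$ satisfies (I)--(IV), the spaces $\bA(Y)$ and $\bK(Y)$ are quasi-Polish, $\bK(Y)$ is co-consonant and carries its Scott topology, and $\bO(Y)$ is sober. Moreover, $\bO(Y)$ is countably based if and only if it is quasi-Polish, if and only if $Y$ is locally compact. Finally, $Y$ has the \emph{Wilker property}: a compact subset of $U_1\cup\dots\cup U_n$, with the $U_i$ open, is covered by compact sets $K_i\subseteq U_i$.
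\item[(F4)] Quasi-Polish spaces are sober. They are closed under countable sums and products, retracts, and continuous open images~\cite{dB13}.
\item[(F5)] $\bA(X)$ is always sober, and $\bK(X)$ is sober if $X$ is~\cite{Schalk}. In a sober space, filtered intersections of compact saturated sets are compact~\cite{G}.
\end{enumerate}

We identify the lattice $\bO(X\sqcup Y)$ with $\bO(X)\times\bO(Y)$. Its Scott topology may be finer than the product topology. The sum $X\sqcup Y$ is consonant precisely when the sets $\nb K\times\nb K'$, with $K$ and $K'$ compact, form a basis for the Scott topology. In that case $X$ and $Y$ are consonant. The next lemma is standard.

\begin{lem}\label{lem:scottprod}
If $\bO(X)$ and $\bO(Y)$ are countably based, then $\bO(X\sqcup Y)$ has the product topology and $\bO(X)$ is sober.
\end{lem}
\begin{proof}
Let $\cW$ be Scott-open and let $(U_n,V_n)\to(U,V)\in\cW$ in the product topology. The sections of $\cW$ are open, so $\{U\}\times\cK\subseteq\cW$ for some compact set of the form $\cK=\{V\}\cup\{V_n\mid n\ge m\}$. By compactness, $\{U'\mid\{U'\}\times\cK\subseteq\cW\}$ is Scott-open. It therefore contains almost all $U_n$, and $(U_n,V_n)\in\cW$ eventually. As the product is first countable, $\cW$ is open in it.

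In particular, binary union is jointly continuous on $\bO(X)$. Every irreducible closed subset of $\bO(X)$ is then closed under binary unions, so it has a largest element.
\end{proof}

\begin{lem}\label{lem:LL}
If $X\sqcup X$ satisfies \textup{(II)}, then $\bO(X)$ is co-consonant and $\bO(X)\sqcup\bO(X)$ is consonant.
\end{lem}
\begin{proof}
Put $L=\bO(X)$ and $P=\bO(X\sqcup X)$. Then $P$ is co-consonant, hence so is its retract $L$. The projections $p_1,p_2\colon P\to L$ are continuous and open. Let $\cH\subseteq\bO(L)\times\bO(L)$ be Scott-open and let $(\cU_1,\cU_2)\in\cH$. If one of the $\cU_i$ is empty, the consonance of $L$ gives the required compact sets. Otherwise $\{\cW\in\bO(P)\mid(p_1(\cW),p_2(\cW))\in\cH\}$ is Scott-open and contains $\cU_1\times\cU_2$. So it contains $\nb\cK$ for some compact $\cK\subseteq\cU_1\times\cU_2$. Then $(\cU_1,\cU_2)\in\nb p_1(\cK)\times\nb p_2(\cK)\subseteq\cH$.
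\end{proof}

\section{Countable $k$-networks and consonant sums}\label{sec:sums}

\begin{defi}
A \emph{$k$-network} for $X$ is a family $\cN$ of subsets such that, whenever $K\subseteq U$ with $K$ compact and $U$ open, there is $N\in\cN$ with $K\subseteq N\subseteq U$.
\end{defi}

We may replace the members of a countable $k$-network by their saturations, and close the family under finite unions or intersections. A space with a countable $k$-network is hereditarily separable and hereditarily Lindel\"of.

Suppose that $X$ is consonant. Then \emph{$\bO(X)$ is countably based if and only if $X$ has a countable $k$-network of compact sets}. Indeed, compact saturated sets $K_n$ form a $k$-network exactly when the sets $\nb K_n$ form a basis.

A space is a qcb-space if and only if it is sequential and has a countable \emph{pseudobase}. This is a family such that, whenever $x_n\to x\in U$ with $U$ open, some member inside $U$ contains $x$ and almost all $x_n$. If $X$ is a qcb-space then so is $\bO(X)$. See~\cite{ELS,Sch} for these facts. The next lemma and the first part of Lemma~\ref{lem:qcb} are also known, and we include the short proofs.

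\begin{lem}
The qcb-spaces are the sequential spaces with a countable $k$-network.
\end{lem}
\begin{proof}
A $k$-network is a pseudobase. Conversely, take a countable pseudobase of saturated sets, closed under finite unions. Let $K\subseteq U$ with $K$ compact and $U$ open. Let $N_0\subseteq N_1\subseteq\cdots$ be cofinal among the members inside $U$, and suppose that there are points $x_n\in K\setminus N_n$. A sequence converging to a point of $U$ is eventually in some $N_r$, and $N_r$ misses $\dn\{x_n\mid n\ge r\}$. It follows that the sets $U\setminus\dn\{x_n\mid n\ge m\}$ are sequentially open and cover $U$. They increase with $m$ and none contains $K$, a contradiction.
\end{proof}

\begin{lem}\label{lem:qcb}
Let $X$ be a qcb-space with a countable $k$-network $\cN$ that is closed under finite unions.
\begin{enumerate}
\item Let $V$ and $W_n$ be open. Suppose that every sequence converging to a point $x\in V$ has a tail which, together with $x$, lies in almost all $W_n$. Then the sets $G_m=V\cap\bigcap_{n\ge m}W_n$ are open and increase to $V$.
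\item Every Scott-open $\cH\subseteq\bO(X)$ is a union of sets $\nb N$ with $N\in\cN$.
\item If the members of $\cN$ are compact, then $X$ is consonant.
\item If $\bO(X)$ is quasi-Polish, then it is co-consonant.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x_j\to x\in G_m$. One tail lies in almost all $W_n$, and the finitely many remaining $W_n$ with $n\ge m$ are neighborhoods of $x$. So $G_m$ is sequentially open. Constant sequences show that the $G_m$ cover $V$.

(2) Let $V\in\cH$, and let $N_0\subseteq N_1\subseteq\cdots$ be cofinal among the members of $\cN$ inside $V$. If no $\nb N_n$ is contained in $\cH$, choose open sets $W_n\supseteq N_n$ outside $\cH$. By (1), some $G_m$ belongs to $\cH$, hence so does $W_m$. This is a contradiction, and (3) follows at once from (2).

(4) Let $V\in\cH$ with $\cH$ Scott-open. We claim that some $\nb N\subseteq\cH$ with $N\in\cN$ is a neighborhood of $V$. Otherwise first countability gives a sequence $W_n\to V$ that leaves each such $\nb N$ infinitely often. Since $\nb K$ is open for compact $K$, part (1) applies to this sequence, and $G_m\in\cH$ for some $m$. By (2) there is $N\subseteq G_m$ with $\nb N\subseteq\cH$. Then $W_n\in\nb N$ for all $n\ge m$, a contradiction.

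Now let $\cK\subseteq\cH$ be compact. The claim and the Wilker property give compact sets $\cK_i\subseteq\nb N_i\subseteq\cH$, for $i\le r$, that cover $\cK$. Each $V_i=\bigcap\cK_i$ is sequentially open. Indeed, if $x_j\to x\in V_i$, then the sets $\nb(\{x\}\cup\{x_j\mid j\ge m\})$ form an increasing open cover of $\cK_i$. Since $V_i\supseteq N_i$, we get $\cK\subseteq\up\{V_0,\dots,V_r\}\subseteq\cH$. Quasi-Polish spaces are consonant, so (F2) applies.
\end{proof}

We can now prove the dichotomy.

\begin{thm}\label{thm:dich}
Let $X$ and $Y$ have countable $k$-networks. If $X\sqcup Y$ is consonant, then $X$ is countably based or $Y$ has a countable $k$-network of compact sets. In the second case $\bO(Y)$ is countably based.
\end{thm}
\begin{proof}
Fix countable $k$-networks $\cN_X$ and $\cN_Y$ of saturated sets, closed under finite unions and intersections. Assume that both alternatives fail.

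The interiors of the members of $\cN_X$ do not form a basis. So there are an open set $U$ and $z\in U$ such that no member of $\cN_X$ inside $U$ is a neighborhood of $z$. Let $N_0\subseteq N_1\subseteq\cdots$ be cofinal among these members. By hereditary separability we can choose points with
\begin{equation}\label{eq:fan}
b_{n,k}\in U\setminus N_n\quad\text{and}\quad z\in Cl_X\{b_{n,k}\mid k\in\omega\}\quad\text{for every }n.
\end{equation}

For each pair $N,N'\in\cN_Y$, choose a compact set between $N$ and $N'$ if there is one. The chosen sets do not form a $k$-network. So there are a compact $C$ and an open $V\supseteq C$ with no chosen set between them. Let $M_0\supseteq M_1\supseteq\cdots$ be coinitial among the members of $\cN_Y$ between $C$ and $V$. No $M_n$ is contained in a compact subset of $V$. Otherwise that compact set would lie in some $N'\subseteq V$, and the set chosen for $(M_n,N')$ would lie between $C$ and $V$.

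Fix $n$. For each $N\in\cN_Y$ with $M_n\not\subseteq N$, pick a point of $M_n\setminus N$, and enumerate these points as $y_{n,k}$ $(k\in\omega)$. Then
\begin{equation}\label{eq:escape}
\text{every compact saturated }K'\subseteq V\text{ omits }y_{n,k}\text{ for some }k.
\end{equation}
To see this, take $y\in M_n\setminus K'$ and $N\in\cN_Y$ with $K'\subseteq N\subseteq Y\setminus\dn\{y\}$. The point picked for $N$ is not in $K'$.

Let $\cH$ be the set of pairs $(U',V')\in\bO(X)\times\bO(Y)$ such that $z\in U'$, $C\subseteq V'$, and for all $n$ and $k$,
\begin{equation}\label{eq:cond}
U'\cap\{b_{n,0},\dots,b_{n,k}\}\ne\emptyset\quad\text{or}\quad y_{n,k}\in V'.
\end{equation}
This is an upper set containing $(U,V)$. We show that it is Scott-open. Let a directed family have its join in $\cH$. Some member $(U',V')$ of the family has $z\in U'$ and $C\subseteq V'$. Then $M_m\subseteq V'$ for some $m$, so this member satisfies~\eqref{eq:cond} whenever $n\ge m$. For each $n<m$, the set $U'$ contains some $b_{n,j}$ by~\eqref{eq:fan}, so~\eqref{eq:cond} holds whenever $k\ge j$. Only finitely many instances of~\eqref{eq:cond} remain, and a larger member of the family satisfies all of them.

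By consonance there are compact saturated sets $K\subseteq U$ and $K'\subseteq V$ with $\nb K\times\nb K'\subseteq\cH$. Choose $n$ with $K\subseteq N_n$. Then use~\eqref{eq:escape} to choose $k$ with $y_{n,k}\notin K'$. The pair
\[\bigl(X\setminus\dn\{b_{n,0},\dots,b_{n,k}\},\ Y\setminus\dn\{y_{n,k}\}\bigr)\]
belongs to $\nb K\times\nb K'$ and violates~\eqref{eq:cond}, a contradiction. The last assertion of the theorem holds because $Y$ is consonant.
\end{proof}

\begin{cor}\label{cor:II}
If $X$ is a qcb-space and $X\sqcup X$ satisfies \textup{(I)} or \textup{(II)}, then $X$ or $\bO(X)$ is countably based.
\end{cor}
\begin{proof}
For (I) this is Theorem~\ref{thm:dich}. For (II), Lemma~\ref{lem:LL} lets us apply the theorem to two copies of the qcb-space $\bO(X)$. So $\bO(X)$ or $\bO(\bO(X))$ is countably based. The sets $\nb\{U\}$ generate the topology of $\bO(\bO(X))$, so $x\mapsto\nb\{x\}$ embeds $X$ into it.
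\end{proof}

\section{Co-quasi-Polish spaces}\label{sec:coqp}

\begin{defi}
A space $X$ is \emph{co-quasi-Polish} if it is sober and consonant, and $\bO(X)$ is quasi-Polish and co-consonant.
\end{defi}

Such a space has a countable $k$-network of compact sets. By Lemma~\ref{lem:qcb}, a sober qcb-space is co-quasi-Polish if and only if it has a countable $k$-network of compact sets and $\bO(X)$ is quasi-Polish. This covers all coPolish Hausdorff spaces, such as the space of real polynomials~\cite{dBPS}.

\begin{lem}\label{lem:K}
If every finite sum of copies of $X$ is consonant, then $\bK(X)$ is co-consonant and $X$ satisfies \textup{(III)}.
\end{lem}
\begin{proof}
Let $\cH\subseteq\bO(\bK(X))$ be Scott-open and let $\cU\in\cH$. Some finite union $\Box U_1\cup\dots\cup\Box U_n\subseteq\cU$ belongs to $\cH$. The map $(V_1,\dots,V_n)\mapsto\bigcup_i\Box V_i$ preserves directed joins. So the consonance of the $n$-fold sum gives compact saturated sets $K_i\subseteq U_i$ such that $\bigcup_i\Box V_i\in\cH$ whenever $K_i\subseteq V_i$ for all $i$. An open subset of $\bK(X)$ containing the points $K_1,\dots,K_n$ includes such a union. Therefore $\cU\in\nb\{K_1,\dots,K_n\}\subseteq\cH$, and $\bK(X)$ is co-consonant.

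For $K\in\bK(X)$ we have $\alpha^{-1}(\nb\{K\})=\Diamond\nb K$. We have just seen that the sets $\nb\{K\}$ generate the topology of $\bO(\bK(X))$. By consonance, the sets $\Diamond\nb K$ generate that of $\bA(\bO(X))$. So $\alpha$ is an embedding. It is onto, because an open set $\cU$ is the image of the Scott-closed set $\{U\mid\Box U\subseteq\cU\}$.
\end{proof}

\begin{lem}\label{lem:A}
If $\bO(X)$ is quasi-Polish and co-consonant, then $\bA(X)$ is consonant and $X$ satisfies \textup{(IV)}.
\end{lem}
\begin{proof}
Put $L=\bO(X)$. For an upper set $\fK\subseteq L$ we have $\gamma(\fK)=\{A\mid X\setminus A\notin\fK\}$. Under the bijection $A\mapsto X\setminus A$, the subbasic closed set $\bA(X)\setminus\Diamond U$ corresponds to $\up\{U\}$. The sets $\up F$ with $F\subseteq L$ finite are closed under finite unions and intersections. So the closed subsets of $\bA(X)$ correspond to the filtered intersections of such sets.

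These intersections are exactly the members of $\bK(L)$. They are compact by (F5). Conversely, a compact saturated set is the intersection of its open neighborhoods and is strongly compact by (F2). Thus $\gamma$ is an order isomorphism from $\bK(L)$, ordered by reverse inclusion, onto $\bO(\bA(X))$. Both spaces have their Scott topologies by (F3), so $\gamma$ is a homeomorphism.

For Scott-open $\cH\subseteq L$, the set $\cK=\{A\mid X\setminus A\notin\cH\}$ is compact~\cite[6.9]{dBK}, and $\gamma$ maps $\Box\cH$ onto $\nb\cK$. The sets $\Box\cH$ form a basis of $\bK(L)$, so $\bA(X)$ is consonant.
\end{proof}

\begin{lem}\label{lem:strong}
If $Z$ is co-consonant, then every compact subset of $\bA(Z)$ is strongly compact.
\end{lem}
\begin{proof}
Let $\cK\subseteq\cU$ with $\cK$ compact and $\cU$ open. By distributivity, the basic open sets of $\bA(Z)$ are closed under finite unions. So $\cK\subseteq\Diamond V_1\cap\dots\cap\Diamond V_n\subseteq\cU$ for some open sets $V_i$. The Scott-open set $\phi(\cK)$ contains each $V_i$, hence it includes $\nb F_i$ for some finite $F_i\subseteq V_i$. Every $A\in\cK$ meets every $F_i$, since $Z\setminus A\notin\phi(\cK)$. Thus $\cK$ lies above the finitely many closed sets $\dn\{z_1,\dots,z_n\}$ with $z_i\in F_i$, and these belong to $\cU$.
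\end{proof}

\begin{thm}\label{thm:coqp}
\leavevmode
\begin{enumerate}
\item Every co-quasi-Polish space satisfies \textup{(I)--(IV)}.
\item If $X$ and $Y$ are co-quasi-Polish, then so are $X\sqcup Y$, $X\times Y$, $\bA(X)$ and $\bK(X)$.
\item The functor $\bO$ maps quasi-Polish spaces to co-quasi-Polish spaces, and co-quasi-Polish spaces to quasi-Polish spaces.
\item A quasi-Polish space is co-quasi-Polish if and only if it is locally compact.
\end{enumerate}
\end{thm}
\begin{proof}
Let $X$ and $Y$ be co-quasi-Polish, and put $L=\bO(X)$ and $M=\bO(Y)$. All the spaces in (2) are sober.

We begin with sums. By Lemma~\ref{lem:scottprod}, $\bO(X\sqcup Y)$ is the topological product $L\times M$. So it is quasi-Polish, and $X\sqcup Y$ is consonant. Let $\cK\subseteq\cW\subseteq L\times M$ with $\cK$ compact and $\cW$ open. By the Wilker property, $\cK$ is covered by finitely many compact sets, each lying in an open rectangle inside $\cW$. The projections of these sets are strongly compact, so there is a finite $F$ with $\cK\subseteq\up F\subseteq\cW$. Hence $L\times M$ is co-consonant, and $X\sqcup Y$ is co-quasi-Polish.

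Part (1) now follows from (F1) and Lemmas~\ref{lem:K} and~\ref{lem:A}. The same lemmas show that $\bA(X)$ and $\bK(X)$ are consonant, with
\[\bO(\bA(X))\cong\bK(L)\quad\text{and}\quad\bO(\bK(X))\cong\bA(L).\]
The first space is quasi-Polish and co-consonant by (F3). The second is quasi-Polish by (F3), and co-consonant by Lemma~\ref{lem:strong} and (F2).

For products, let $Z=\bK(X\sqcup Y)\cong\bK(X)\times\bK(Y)$. This space is co-quasi-Polish, and it is co-consonant by Lemma~\ref{lem:K}. For open sets $W\subseteq X\times Y$ and $\cW\subseteq Z$ put
\[e(W)=\{(K,K')\mid K\times K'\subseteq W\},\qquad r(\cW)=\{(x,y)\mid(\up\{x\},\up\{y\})\in\cW\}.\]
Both sets are open, the first by Wallace's lemma. Both maps preserve directed unions, and $r\circ e$ is the identity. So $\bO(X\times Y)$ is a retract of $\bO(Z)$, hence quasi-Polish and co-consonant. If $\cH$ is a Scott-open set containing $W$, there is a finite $F\subseteq e(W)$ with $\nb F\subseteq r^{-1}(\cH)$. The compact set $C=\bigcup_{(K,K')\in F}K\times K'$ then satisfies $W\in\nb C\subseteq\cH$. So $X\times Y$ is consonant, which finishes (2).

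Finally, let $Q$ be quasi-Polish. By (F1) and (F3), $\bO(Q)$ is sober and co-consonant, and $\bO(\bO(Q))\cong\bK(\bA(Q))$ is quasi-Polish and co-consonant. This gives (3). It also shows that $Q$ is co-quasi-Polish exactly when $\bO(Q)$ is quasi-Polish, so (4) follows from (F3).
\end{proof}

\section{Countably based spaces}\label{sec:cb}

Every countably based space embeds into $\Pw$ with the Scott topology, whose basic open sets are $[s]=\{t\mid s\subseteq t\}$ for finite $s$. We also use the finer Cantor topology on $\Pw$. Two easy consequences of compactness relate them. If $K$ is Scott-compact then $\up K$ is Cantor-closed. If $S$ is Cantor-compact then $\dn S$ is Scott-closed.

We need two regularity properties, for which see Sections~21.F and~38.B of~\cite{Kec}. The first is the Hurewicz dichotomy: if $S\subseteq\omega^\omega$ is not $G_\delta$, then there is a Cantor set $C\subseteq\omega^\omega$ such that $C\cap S$ is countable and dense in $C$. The second is the Baire property. In ZFC, the first holds for co-analytic sets and the second for analytic sets. Under PD, both hold for all projective sets.

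\begin{lem}\label{lem:move}
If $B$ is a meager subset of a Cantor set $E$, then there is a homeomorphism $h$ of $E$ with $B\cap h(B)=\emptyset$.
\end{lem}
\begin{proof}
We apply the Baire category theorem in the Polish group of homeomorphisms of $E$. It suffices to show that for closed nowhere dense $F$ and $F'$, the open set $\{h\mid F\cap h(F')=\emptyset\}$ is dense. Take $h_0$ and a partition of $E$ into small nonempty clopen pieces. In each piece $P$, the set $h_0(F')\cap P$ lies in a nonempty proper clopen subset of $P$, and $F$ misses another such subset. Some homeomorphism of $P$ carries the first subset onto the second. Compose $h_0$ with these homeomorphisms.
\end{proof}

\begin{thm}\label{thm:cb}
Let $Z$ be a sober subspace of $\Pw$ such that $Z\sqcup Z$ is consonant. If $Z$ is Borel, or if $Z$ is projective and PD holds, then $Z$ is quasi-Polish.
\end{thm}
\begin{proof}
Let $\rho\colon\omega^\omega\to\Pw$ be the continuous open surjection $\rho(p)=\{n\mid(\exists k)\,p(k)=n+1\}$. Assume that $Z$ is not quasi-Polish. Then $\rho^{-1}(Z)$ is not $G_\delta$, by (F4). So there is a Cantor set $C$ in which $D=C\cap\rho^{-1}(Z)$ is countable and dense.

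\emph{Step 1: passing to a Cantor-continuous map.} Remove from $C$ the boundaries of the relatively open sets $\{c\in C\mid n\in\rho(c)\}$. What remains is a dense $G_\delta$-set $G$, and the restriction of $\rho$ to $C$ is Cantor-continuous at each point of $G$. Let $\Gamma=\{(c,\rho(c))\mid c\in G\}$, and let $E$ be its closure in $C\times\Pw$, using the Cantor topology on $\Pw$. Then $\Gamma$ is the part of $E$ above $G$. So $\Gamma$ is a dense $G_\delta$-subset of $E$ homeomorphic to $G$, and $E$ is a Cantor set. The projection $r\colon E\to\Pw$ is Cantor-continuous and has two further properties.
\begin{enumerate}
\item[(a)] $r(e)\notin Z$ for comeagerly many $e\in E$.
\item[(b)] If $W$ and $W'$ are Scott-open and $W\cap Z\subseteq W'$, then $r^{-1}(W\cap W')$ is dense in $r^{-1}(W)$.
\end{enumerate}
Property (a) holds because $D$ is countable. For (b), a nonempty open subset of $r^{-1}(W)$ includes the part of $\Gamma$ above some nonempty open $O\subseteq C$. The nonempty open set $O\cap\rho^{-1}(W)$ contains a point of $D$, and this point lies in $\rho^{-1}(W')$. So $O\cap\rho^{-1}(W\cap W')$ is nonempty and open, and it meets $G$.

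\emph{Step 2: using sobriety.} Let $t\in\Pw$, and suppose that for every finite $s\subseteq t$ there is $z\in Z$ with $s\subseteq z\subseteq t$. Then $Z\cap\dn\{t\}$ is an irreducible closed subset of $Z$, and its generic point must be $t$. So $t\in Z$. For finite $s$ put
\[B_s=\{e\in E\mid(\exists z\in Z)\ s\subseteq z\subseteq r(e)\}.\]
By (a), the sets $r^{-1}([s])\setminus B_s$ together cover a comeager set. Each $B_s$ is analytic if $Z$ is Borel, and projective if $Z$ is projective, so it has the Baire property. Hence there are $s$ and a nonempty clopen $E_0\subseteq r^{-1}([s])$ such that $B=B_s\cap E_0$ is meager. By Lemma~\ref{lem:move}, fix a homeomorphism $h$ of $E_0$ with $B\cap h(B)=\emptyset$.

\emph{Step 3: using consonance.} For open $U\subseteq Z$, let $\widetilde U$ be the largest Scott-open set whose trace on $Z$ is $U$, and put $U^*=E_0\cap r^{-1}(\widetilde U)$. Define
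\[\cH=\{(U,V)\in\bO(Z)\times\bO(Z)\mid U^*\cap h(V^*)\ne\emptyset\}.\]
The map $U\mapsto U^*$ is monotone. If $U$ is the union of a directed family $(U_i)$, then $\bigcup_iU_i^*$ is a dense open subset of $U^*$ by (b). Thus $\cH$ is Scott-open. It contains $(U_0,U_0)$ for $U_0=Z\cap[s]$, because $U_0^*=E_0$. By consonance there are compact sets $K_1,K_2\subseteq U_0$ with $\nb K_1\times\nb K_2\subseteq\cH$.

Let $T_i=E_0\cap r^{-1}(\up K_i)$, with the upper set taken in $\Pw$. These are closed subsets of $E_0$ contained in $B$, so $T_1\cap h(T_2)=\emptyset$. Choose clopen sets $O_i\subseteq E_0$ with $T_i\subseteq O_i$ and $O_1\cap h(O_2)=\emptyset$. Put
\[W_i=\Pw\setminus\dn r(E_0\setminus O_i).\]
Then $W_i$ is Scott-open, $K_i\subseteq W_i$, and $E_0\cap r^{-1}(W_i)\subseteq O_i$. By (b), $E_0\cap r^{-1}(W_i)$ is dense in $(W_i\cap Z)^*$, so $(W_i\cap Z)^*\subseteq O_i$. Therefore $(W_1\cap Z,W_2\cap Z)\notin\cH$, which contradicts the choice of $K_1$ and $K_2$.
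\end{proof}

\section{The two maximal categories}\label{sec:class}

\begin{defi}\label{def:definable}
A space $X$ is \emph{definable} if it has a countable $k$-network $(N_n)_{n\in\omega}$ such that the codes $c(U)=\{n\mid N_n\subseteq U\}$ of the open sets $U$ form a projective subset of $\Pw$.
\end{defi}

Counting quantifiers shows that projective subspaces of $\Pw$, and in particular quasi-Polish spaces, are definable. The same goes for qcb-spaces with an admissible representation whose equality relation is projective. These form a cartesian closed category containing the Kleene--Kreisel spaces~\cite{SS}. Co-quasi-Polish spaces are definable too: for a $k$-network of compact sets, $c$ embeds the quasi-Polish space $\bO(X)$ into $\Pw$.

\begin{lem}[PD]\label{lem:cases}
Let $X$ be a definable sober space.
\begin{enumerate}
\item If $X$ is countably based and $X\sqcup X$ satisfies \textup{(I)}, then $X$ is quasi-Polish.
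\item Suppose that $X$ is consonant or a qcb-space. If $\bO(X)$ is countably based and $X\sqcup X$ satisfies \textup{(II)}, then $\bO(X)$ is quasi-Polish and co-consonant.
\end{enumerate}
\end{lem}
\begin{proof}
The map $c$ is an order isomorphism from $\bO(X)$ onto a projective set $P$, ordered by inclusion.

(1) By sobriety, $x\mapsto c(X\setminus\dn\{x\})$ is a bijection from $X$ onto the set of prime elements of the lattice $P$. This set is projective, since it is defined by quantifying over $P$. Let $(B_j)$ be a countable basis. Then $x\in B_j$ if and only if $c(B_j)\not\subseteq c(X\setminus\dn\{x\})$. So the range of the embedding $x\mapsto\{j\mid x\in B_j\}$ is a Borel image of a projective set. Apply Theorem~\ref{thm:cb}.

(2) Every Scott-open $\cH$ is a union of sets $\nb N$, where $N$ is a finite union of sets $N_n$. This is clear if $X$ is consonant, and is Lemma~\ref{lem:qcb}(2) otherwise. So $U\in\cH$ is a Borel condition on $c(U)$. Hence $\bO(X)$ is homeomorphic to a projective subspace of $\Pw$. It is sober by Lemma~\ref{lem:scottprod}. Now apply Lemma~\ref{lem:LL} and Theorem~\ref{thm:cb}.
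\end{proof}

The following is the Main Theorem of the introduction.

\begin{thm}[PD]\label{thm:main}
The following are equivalent for a definable sober space $X$:
\begin{enumerate}
\item $X\sqcup X$ satisfies \textup{(I)} and \textup{(II)},
\item every space built from $X$ using $\sqcup$, $\times$, $\bA$ and $\bK$ satisfies \textup{(I)--(IV)},
\item $X$ is quasi-Polish or co-quasi-Polish.
\end{enumerate}
Among the classes of definable sober spaces that are closed under binary sums and satisfy \textup{(I)} and \textup{(II)}, exactly two are maximal: the quasi-Polish spaces and the co-quasi-Polish spaces.
\end{thm}
\begin{proof}
(1 $\Rightarrow$ 3). The space $X$ is consonant. By Theorem~\ref{thm:dich}, $X$ or $\bO(X)$ is countably based. By Lemma~\ref{lem:cases}, $X$ is quasi-Polish in the first case and co-quasi-Polish in the second.

(3 $\Rightarrow$ 2) follows from (F3), (F4) and Theorem~\ref{thm:coqp}, and (2 $\Rightarrow$ 1) is trivial.

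Let $\mathcal C$ be a class as in the statement, and suppose that some $X\in\mathcal C$ is not quasi-Polish. Then $X$ is not countably based, by Lemma~\ref{lem:cases}(1). For each $Y\in\mathcal C$ the sum $X\sqcup Y$ is consonant. So $\bO(Y)$ is countably based by Theorem~\ref{thm:dich}, and $Y$ is co-quasi-Polish by Lemma~\ref{lem:cases}(2). Thus $\mathcal C$ is contained in one of the two named classes. Both of them have the stated properties. Neither contains the other, as $\omega^\omega$ and $\bO(\omega^\omega)$ show.
\end{proof}

For qcb-spaces the identities can be separated.

\begin{thm}[PD]\label{thm:ranges}
Let $X$ be a definable sober qcb-space.
\begin{enumerate}
\item $X\sqcup X$ satisfies \textup{(I)} if and only if it satisfies \textup{(III)}, if and only if $X$ is quasi-Polish or has a countable $k$-network of compact sets.
\item $X\sqcup X$ satisfies \textup{(II)} if and only if $X$ is countably based or $\bO(X)$ is quasi-Polish.
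\end{enumerate}
\end{thm}
\begin{proof}
(1) Identity (III) implies (I) for any space. Indeed, let $\cH$ be Scott-open with complement $\fA$, and let $U\in\cH$. If $\alpha$ is injective, then $\alpha(\fA\cup\dn\{U\})\ne\alpha(\fA)$. So some compact $K\subseteq U$ lies in no member of $\fA$, which means that $\nb K\subseteq\cH$.

If $X\sqcup X$ satisfies (I), then Theorem~\ref{thm:dich} and Lemma~\ref{lem:cases}(1) give the stated alternative. Conversely, in either case all finite sums of copies of $X$ are consonant, by (F3) or Lemma~\ref{lem:qcb}(3). Then $X\sqcup X$ satisfies (III) by Lemma~\ref{lem:K}.

(2) Necessity follows from Corollary~\ref{cor:II} and Lemma~\ref{lem:cases}(2). Sufficiency is (F1) when $X$ is countably based. If $\bO(X)$ is quasi-Polish, then so is $\bO(X\sqcup X)$ by Lemma~\ref{lem:scottprod}, and Lemma~\ref{lem:qcb}(4) applies to $X\sqcup X$.
\end{proof}

\begin{exa}\label{ex:L}
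Theorem~\ref{thm:main} cannot be proved in ZFC. In the constructible universe there is a projective Luzin set $Y\subseteq2^\omega$. Both $Y$ and $Y\sqcup Y$ have the Rothberger property. The complement of a Rothberger set in a Cantor set is consonant, by F.~Jordan's game characterization~\cite{Jor} (see the introduction of~\cite{HSZ}). So $X=2^\omega\setminus Y$ is a definable sober space such that $X\sqcup X$ satisfies (I) and (II). Since $Y$ is not $F_\sigma$, the space $X$ is not Polish, and so it is not quasi-Polish. Nor is it co-quasi-Polish, because a metrizable space with a countable $k$-network of compact sets is locally compact, hence Polish.
\end{exa}

\section{Products of qcb-spaces}\label{sec:prod}

The product of two qcb-spaces in their own category is the sequentialization of the topological product. The dichotomy also governs when the two products agree. No definability is needed here.

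\begin{thm}
Let $X$ and $Y$ be qcb-spaces.
\begin{enumerate}
\item If $X\times Y$ is sequential, then $X$ or $\bO(Y)$ is countably based.
\item If $\bO(X)$ and $\bO(Y)$ are quasi-Polish, then $X\times Y$ is sequential.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Assume that $X$ is not countably based. Take $z$, $U$, $N_n$ and $b_{n,k}$ as in~\eqref{eq:fan}, with $z\in N_0$. Let $\cN=\{P_i\mid i\in\omega\}$ be a $k$-network for $Y$ that is closed under finite unions and intersections. Write $N\ll V$ if every increasing sequence of open sets with union $V$ has a term that includes $N$. We claim:
\begin{equation}\label{eq:R}
\text{if }y_j\to y\in V\text{ with $V$ open, then some }P_i\ll V\text{ contains $y$ and almost all }y_j.
\end{equation}

Suppose not. Let $M_0\supseteq M_1\supseteq\cdots$ be coinitial among the members of $\cN$ inside $V$ that contain $y$ and almost all $y_j$. For each $n$ there are open sets $V_{n,k}$ increasing to $V$ and points $v_{n,k}\in M_n\setminus V_{n,k}$. Put
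\[D=(U\times V)\cap\dn\{(b_{n,k},v_{n,k})\mid n,k\in\omega\}.\]
Consider a sequence in $D$ that converges to a point of $U\times V$. Each of its terms lies below some $(b_{n,k},v_{n,k})$. The first coordinates are eventually in some $N_m$, which bounds the indices $n$. For fixed $n$, the second coordinates are eventually in some $V_{n,l}$, which bounds the indices $k$. So infinitely many terms lie below a single pair $(b_{n,k},v_{n,k})$, and the limit is in $D$.

Thus $(U\times V)\setminus D$ is sequentially open, and it contains $(z,y)$. But every open rectangle $U'\times V'$ around $(z,y)$ meets $D$: choose $n$ with $M_n\subseteq V'$, and then $k$ with $b_{n,k}\in U'$. This contradicts sequentiality and proves~\eqref{eq:R}.

Next we show that $\cH_N=\{V\mid N\ll V\}$ is Scott-open for each $N\in\cN$. It is an upper set, and as $Y$ is hereditarily Lindel\"of it suffices to consider increasing sequences. Let $V_n$ increase to $V\in\cH_N$, and suppose that no $V_n$ is in $\cH_N$. Choose open sets $W_n\subseteq V_n$ such that $N\not\subseteq W_n$, while $P_i\subseteq W_n$ for each $i\le n$ with $P_i\ll V_n$. Applying~\eqref{eq:R} to the sets $V_n$ shows that the hypothesis of Lemma~\ref{lem:qcb}(1) holds. Hence $N\subseteq G_m\subseteq W_m$ for some $m$, a contradiction.

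Finally, let $V\in\cH$ with $\cH$ Scott-open. Let $Q_n$ be the union of the sets $P_i\ll V$ with $i\le n$, so that $V\in\cH_{Q_n}$. If there were sets $W_n\in\cH_{Q_n}\setminus\cH$ for all $n$, then~\eqref{eq:R} and Lemma~\ref{lem:qcb}(1) would put some $W_m$ in $\cH$. So the sets $\cH_N$ form a countable basis of $\bO(Y)$.

(2) Put $L=\bO(X)$ and $M=\bO(Y)$, and let $S\subseteq X\times Y$ be sequentially open. Its sections $S_x$ are open. If $x_n\to x$, then Lemma~\ref{lem:qcb}(1) applies to $V=S_x$ and $W_n=S_{x_n}$, so $S_{x_n}\to S_x$. Hence $x\mapsto S_x$ is a continuous map from $X$ to $M$, and
\[\cW=\bigl\{(\cH,\cH')\in\bO(L)\times\bO(M)\ \big|\ \{x\mid S_x\in\cH'\}\in\cH\bigr\}\]
is a well-defined Scott-open set. The quasi-Polish space $L\sqcup M$ is consonant, so $\cW$ is open in the product topology. The spaces $L$ and $M$ are co-consonant by Lemma~\ref{lem:qcb}(4), so the map $(x,y)\mapsto(\nb\{x\},\nb\{y\})$ is continuous. The preimage of $\cW$ under this map is $S$. Therefore $S$ is open.
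\end{proof}

\end{document}
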